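\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Quantum Work Relations in Postselected Non-Hermitian Systems: A Classification by Lorentz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite non-Hermitian quantum systems obey the universal quantum work relation under their postselected dynamics, with no metric operator and no assumption on the reality of the spectrum. For a single protocol, the relation holds exactly when the energy levels that the protocol connects have equal survival probabilities. For a system with a nondegenerate energy operator and arbitrary non-Hermitian controls, we classify all cases in which it holds for every protocol. Up to uniform loss, each sector must be a tensor product of a Hermitian system and spinor representations of Lorentz algebras $\so(\nu,1)$. The classification extends to degenerate energies under stated conditions. It shows that the known two-level examples are the only two-level ones, excludes connected three-level systems with nonuniform loss, and limits exceptional points in dimension $N$ to order $1+\log_2N$. It also gives spin chains of any length that obey the relation exactly in the phase of broken $\mathcal{PT}$ symmetry.
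\end{abstract}
\maketitle

\section{Introduction}

The Jarzynski equality \cite{Jarzynski} expresses an equilibrium free energy difference through the work done in a process of arbitrary speed. It holds for isolated quantum systems when work is defined by two energy measurements \cite{Talkner}, as does the Crooks theorem \cite{Crooks}. Andrieux and Gaspard \cite{AG} embedded the Jarzynski equality in a universal work relation, a functional identity between a process and its time reverse that also generates response theory.

These results have been carried over to non-Hermitian systems in two ways. The first changes the inner product so that the evolution becomes unitary. This gave the Jarzynski and Crooks relations for unbroken $\mathcal{PT}$ symmetry \cite{Deffner,Gardas,Zeng}. Wei \cite{Wei} obtained the universal work relation in that setting and concluded that it is lost in the broken phase. Zhang, Wang and Gong \cite{Zhang} later used a time-dependent metric to extend the Crooks theorem to general non-Hermitian Hamiltonians, and noted that the universal relation extends in the same way.

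The second approach keeps the laboratory inner product, measures a Hermitian energy, and treats the evolution as postselected. The standard relations then generally acquire corrections \cite{Zhou,Malakar,Cavina}. Erdamar \emph{et al.} \cite{Erdamar} nevertheless found, in theory and experiment, that a $\mathcal{PT}$-symmetric qubit can obey the uncorrected Jarzynski equality on both sides of its exceptional point. Yang \emph{et al.} \cite{Yang} extended this to an SU(2)-rotated family of qubits. Both works rely on a symmetry that exchanges the two energy levels, and Ref.~\cite{Yang} leaves higher dimensions open.

Here we treat every finite dimension, and the full universal relation. Theorem~1 gives a necessary and sufficient condition for one protocol. Theorem~2, the main result, classifies the systems that satisfy it for all protocols. Their nonuniform gain and loss must be linear in a set of Majorana operators, with coherent terms quadratic in them. The qubit of Refs.~\cite{Erdamar,Yang} is the case of two Majorana operators. Unbroken $\mathcal{PT}$ symmetry is neither necessary nor sufficient.

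Section~II sets up the formalism. Section~III defines the forward and reversed processes, proves the two theorems and derives their consequences. Section~IV concludes.

\section{Formalism of Postselected Non-Hermitian Systems}

Let the Hilbert space have dimension $N<\infty$, and set $\hbar=1$. A protocol is a piecewise continuous matrix function $H(t)$, $0\le t\le\tau$, with propagator
\begin{equation}
i\partial_tU_t=H(t)U_t,\qquad U_0=1,\qquad U\equiv U_\tau .
\end{equation}
If $i(H-H^\dagger)\ge0$, then $U$ is the evolution conditioned on the absence of quantum jumps. Adding an imaginary multiple of the identity to $H$ only rescales $U$ and changes no conditional probability. We therefore allow arbitrary $H(t)$.

A \emph{system} is a set $\mathcal C$ of available Hamiltonians that contains a Hermitian operator $E$, the energy in the absence of driving. A \emph{$\mathcal C$-protocol} applies finitely many members of $\mathcal C$ in succession, for positive durations. Let $\fg$ be the real Lie algebra generated by $-i\mathcal C$. The products of the matrices $e^{-itH}$, with $H\in\mathcal C$ and $t\in\mathbb R$, form the connected Lie group $G$ with Lie algebra $\fg$ \cite{JS}.

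Join two eigenspaces of $E$ if some $H\in\mathcal C$ has a nonzero matrix element between them. The sum of the eigenspaces in a connected component of this graph is called a \emph{sector}. All elements of $\fg$ are block diagonal with respect to the sectors.

If $\fg^\dagger=\fg$, we write $\fg=\fk\oplus\fp$, with $\fk$ anti-Hermitian and $\fp$ Hermitian. We then call $E$ \emph{resolving} if $-iE$ lies in a maximal abelian subalgebra of $\fk$ whose elements are all functions of $E$. A nondegenerate $E$ is resolving. So is a generic element of $i\fk$, because it separates the weights of a maximal abelian subalgebra.

A \emph{cell} is the Fock space of $l\ge1$ fermionic modes. It carries Hermitian Majorana operators $\gamma_1,\dots,\gamma_{2l}$ with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$, and a parity operator that anticommutes with all of them. A \emph{cell Hamiltonian} has the form
\begin{equation}\label{cell}
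D=i\sum_{a<b}w_{ab}\gamma_a\gamma_b+i\sum_a\kappa_a\gamma_a,\qquad w_{ab},\kappa_a\in\mathbb R .
\end{equation}
The first term is Hermitian and the second is anti-Hermitian. The operators $-iD$ built from $\gamma_1,\dots,\gamma_\nu$, with $\nu=2l$ or $2l-1$, form the Dirac spinor representation of $\so(\nu,1)$. The compact version of this construction is classical \cite{Fukutome}, and the Lorentz geometry of a non-Hermitian qubit is discussed in Ref.~\cite{Wang}.

We use four standard facts \cite{Knapp,Helgason} about a real matrix Lie algebra with $\fg^\dagger=\fg$.

(F1) $\fg$ is the direct sum of its center and simple ideals, each closed under $\dagger$. On a simple ideal, $\fk\oplus\fp$ induces a Cartan decomposition, and this is unique up to automorphism.

(F2) Let $\fa\subset\fp$ be maximal abelian. For each restricted root $\alpha\in\fa^*$ there is $R\in\fg$ with $[Y,R]=\alpha(Y)R$ for $Y\in\fa$, such that $h=[R,R^\dagger]\in\fa$ and $\alpha(h)=2$. The eigenvalues of $h$ in any finite-dimensional representation are integers.

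(F3) The restricted root system of a noncompact simple algebra is irreducible. It equals $\{\pm\alpha\}$ only for $\so(\nu,1)$, $\nu\ge2$. In that algebra every nilpotent element is conjugate to an element of the root space of $\alpha$.

(F4) A completely reducible finite-dimensional representation is determined by its character on a Cartan subalgebra. The character is invariant under the Weyl group.

\section{Non-equilibrium Thermodynamics of Postselected Systems}

\subsection{The Forward Process}

Let the initial and final energies be the Hermitian operators
\begin{equation}
E^i=\sum_n\epsilon_n\Pi_n,\qquad E^f=\sum_m\epsilon'_m\Pi'_m ,
\end{equation}
where the sums run over distinct eigenvalues and the projectors have ranks $d_n$ and $d'_m$. Their partition functions satisfy $Z_f/Z_i=e^{-\beta\Delta F}$. Define
\begin{gather}
T_{mn}=\Tr(\Pi'_mU\Pi_nU^\dagger)\ge0,\\
s_n=\frac{\Tr(\Pi_nU^\dagger U)}{d_n},\qquad
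\tilde s_m=\frac{\Tr(\Pi'_mUU^\dagger)}{d'_m}.
\end{gather}
Since $U$ is invertible, $s_n$ and $\tilde s_m$ are positive. Moreover
\begin{equation}\label{marg}
\sum_mT_{mn}=d_ns_n,\qquad \sum_nT_{mn}=d'_m\tilde s_m .
\end{equation}
The number $s_n$ is the survival probability of level $n$.

As in Refs.~\cite{Erdamar,Yang}, level $n$ is prepared with its Gibbs probability $d_ne^{-\beta\epsilon_n}/Z_i$. Conditioned on survival, level $m$ is then found with probability $T_{mn}/(d_ns_n)$. The work is $W=\epsilon'_m-\epsilon_n$. Another normalization is treated in Sec.~III\,E.

To probe intermediate times, take a piecewise continuous operator-valued source $S(t)$ and put
\begin{gather}
\Phi_F=\exp\int_0^\tau dt\,U_t^{-1}S(t)U_t,\\
T_{mn}[S]=\Tr(\Pi'_mU\Phi_F\Pi_nU^\dagger),\\
P_F(m,n;S)=\frac{e^{-\beta\epsilon_n}}{Z_i}\,\frac{T_{mn}[S]}{s_n}.\label{PF}
\end{gather}
At $S=0$, $P_F$ is the measured joint distribution. Its first variation in $S$ gives the weak values at intermediate times. We write
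\begin{equation}
\langle\Phi_Fe^{-\beta W}\rangle_F=\sum_{m,n}P_F(m,n;S)\,e^{-\beta(\epsilon'_m-\epsilon_n)} .
\end{equation}

\subsection{The Reversed Process}

Let $\Theta$ be the antiunitary time reversal, with $\Theta^2=\pm1$, and set $M^\ddagger=\Theta M^\dagger\Theta^{-1}$. This map is linear, reverses products, commutes with $\dagger$ and preserves traces. The reversed process starts from the Gibbs state of $(E^f)^\ddagger$ and ends with a measurement of $(E^i)^\ddagger$. Its Hamiltonian and source are
\begin{equation}
H_R(t)=H(\tau-t)^\ddagger,\qquad S_R(t)=S(\tau-t)^\ddagger .
\end{equation}
Loss is mapped to loss, and for Hermitian $H$ this is the usual reversal. Let $V_t$ be the reversed propagator and $V=V_\tau$. Define $\Phi_R$ and $P_R(n,m;S)$ from these data exactly as in Sec.~III\,A, and let $\langle\Phi_R\rangle_R=\sum_{m,n}P_R(n,m;S)$.

The \emph{universal work relation} is
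\begin{equation}\label{UWR}
\langle\Phi_Fe^{-\beta W}\rangle_F=e^{-\beta\Delta F}\langle\Phi_R\rangle_R .
\end{equation}
If $S=\lambda(t)A$, with $A$ Hermitian and $\Theta A\Theta^{-1}=\pm A$, then $S_R=\pm\lambda(\tau-t)A$. For unitary evolution, Eq.~\eqref{UWR} is then the relation of Ref.~\cite{AG}. In the metric formulations \cite{Wei,Zhang} one has $U_t^\dagger\mathcal G_tU_t=\mathcal G_0$, so $\mathcal G_t^{1/2}U_t\mathcal G_0^{-1/2}$ is unitary. In that frame they correspond to the special case $s_n=\tilde s_m=1$.

\subsection{The Work Relation for One Protocol}

We begin with a form of microreversibility. At $S=0$ it is the familiar reversal rule for a Kraus operator \cite{Manzano,Cavina}.

\medskip\noindent\emph{\textbf{Lemma 1:} The reversed survival probabilities are the $\tilde s_m$, and for every protocol and source}
\begin{equation}\label{micro}
s_n\,P_F(m,n;S)\,e^{-\beta(W-\Delta F)}=\tilde s_m\,P_R(n,m;S).
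\end{equation}
\textbf{Proof:} The operator $(UU_{\tau-t}^{-1})^\ddagger$ equals $1$ at $t=0$ and solves the Schr\"odinger equation with Hamiltonian $H_R$, so it equals $V_t$. In particular $V=U^\ddagger$ and $V^\dagger V=(UU^\dagger)^\ddagger$, which gives the first claim. Next,
\begin{equation}
V_t^{-1}S_R(t)V_t=\big[UU_{\tau-t}^{-1}S(\tau-t)U_{\tau-t}U^{-1}\big]^\ddagger .
\end{equation}
Integrating and exponentiating gives $\Phi_R=(U\Phi_FU^{-1})^\ddagger$, and hence $V\Phi_R=(U\Phi_F)^\ddagger$. Therefore
\begin{equation}
\Tr\big(\Pi_n^\ddagger V\Phi_R\Pi_m'^{\ddagger}V^\dagger\big)=T_{mn}[S].
\end{equation}
Both sides of Eq.~\eqref{micro} thus equal $e^{-\beta\epsilon'_m}T_{mn}[S]/Z_f$. $\square$

\medskip\noindent\emph{\textbf{Theorem 1:} For a given protocol and given endpoints, the following are equivalent.}

\emph{(a) Equation~\eqref{UWR} holds for all $\beta>0$ and all sources $\lambda(t)A$ with $A$ Hermitian and of definite parity under $\Theta$.}

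\emph{(b) The Jarzynski equality holds for all $\beta>0$ in both the forward and the reversed process.}

\emph{(c) The Crooks relation $P_F(m,n;0)=e^{\beta(W-\Delta F)}P_R(n,m;0)$ holds for all $m$, $n$ and $\beta>0$.}

\emph{(d) $s_n=\tilde s_m$ whenever $T_{mn}>0$.}

\emph{When they hold, Eq.~\eqref{UWR} holds for every source.}

\noindent\textbf{Proof:} Lemma~1 at $S=0$ shows that (c) and (d) are equivalent. Summing (c) over $m$ and $n$, with and without the factor $e^{-\beta(W-\Delta F)}$, gives (b).

Assume (b). Exponentials $e^{-\beta\epsilon}$ with distinct $\epsilon$ are linearly independent functions of $\beta$. The forward and reversed Jarzynski equalities are therefore equivalent, respectively, to
\begin{equation}\label{DS}
\sum_n\frac{T_{mn}}{s_n}=d'_m,\qquad \sum_m\frac{T_{mn}}{\tilde s_m}=d_n .
\end{equation}
Together with Eq.~\eqref{marg} these give
\begin{align}
\sum_{m,n}T_{mn}\frac{(s_n-\tilde s_m)^2}{s_n\tilde s_m}
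&=\sum_nd_ns_n+\sum_md'_m\tilde s_m\nonumber\\
&\quad-2\sum_{m,n}T_{mn}=0 .
\end{align}
Every term on the left is nonnegative, so (d) follows.

Assume (d). If $T_{mn}=0$, then $\Pi_nU^\dagger\Pi'_m=0$, and so $T_{mn}[S]=0$ for every source. For all other pairs the survival factors cancel in Eq.~\eqref{micro}. Summation gives Eq.~\eqref{UWR} for every source, and in particular (a).

Finally assume (a). Take the functional derivative with respect to $\lambda(t)$ at $\lambda=0$, let $t\to0$, and use independence of the exponentials. For each $m$,
\begin{equation}
\sum_n\Big(\frac1{s_n}-\frac1{\tilde s_m}\Big)\Tr(A\,\Pi_nU^\dagger\Pi'_mU)=0 .
\end{equation}
Hermitian operators of definite parity span all matrices, so we may put $A=\Pi_n$. This gives (d). $\square$

\medskip
The norm may thus change by any amount. What matters is whether the change distinguishes between connected levels.

\subsection{The Work Relation for All Protocols}

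We say that a system has \emph{Lorentz form} if each sector is, up to a unitary identification, a tensor product
\begin{equation}\label{tensor}
\mathcal V_u\otimes\mathcal V_z\otimes\mathcal F_1\otimes\dots\otimes\mathcal F_q,\qquad q\ge0,
\end{equation}
on which every $H\in\mathcal C$ acts as
\begin{equation}\label{form}
H=H_u+i\Gamma+\sum_{j=1}^qD_j .
\end{equation}
Here $H_u$ is Hermitian and acts on $\mathcal V_u$. Each $\mathcal F_j$ is a cell, and $D_j$ is a cell Hamiltonian on it. The operator $\Gamma$ is Hermitian and acts on $\mathcal V_z$, and the operators $\Gamma$ of different Hamiltonians commute.

This form is preserved by the Lie bracket, so it holds for all $H\in i\fg$. A Hermitian $H$ of this form has $\Gamma=0$ and all $\kappa_a=0$. Thus $\mathcal V_z$ is a spectator that carries no energy. If $E$ is nondegenerate, then $\dim\mathcal V_z=1$ and $\Gamma$ is a uniform gain or loss.

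We first show that Lorentz form makes survival independent of the level.

\medskip\noindent\emph{\textbf{Lemma 2:} Let $H(t)$ have the form \eqref{form} on a space \eqref{tensor} of dimension $M$. Let $\Pi$ be any operator that acts trivially on $\mathcal V_z$ and commutes with the parity of each cell. Then}
\begin{equation}\label{flat}
\Tr(\Pi U^\dagger U)=\Tr(\Pi UU^\dagger)=\frac{\Tr\Pi\,\Tr(U^\dagger U)}{M}.
\end{equation}
\textbf{Proof:} The propagator factorizes. For one cell write $-iD=K+\bm\kappa\cdot\bm\gamma$, with $K$ quadratic and anti-Hermitian. Then $\Omega=U_tU_t^\dagger$ obeys
\begin{equation}
\dot\Omega=[K,\Omega]+\{\bm\kappa\cdot\bm\gamma,\Omega\}.
\end{equation}
The right side preserves the span of $1,\gamma_1,\dots,\gamma_{2l}$, so $\Omega=c+\bm v\cdot\bm\gamma$. On the whole space,
\begin{equation}
UU^\dagger=1\otimes U_zU_z^\dagger\otimes\bigotimes_j(c_j+\bm v_j\cdot\bm\gamma^{(j)}).
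\end{equation}
Expand the product. A term containing some $\bm\gamma^{(j)}$ is odd under the parity of cell $j$, so it has zero trace against $\Pi$. The remaining term acts only on $\mathcal V_z$, and its trace against $\Pi$ factorizes. This proves the claim for $UU^\dagger$. The operator $U^\dagger$ is the propagator of $-H(\tau-t)^\dagger$, which also has the form \eqref{form}. Hence the claim holds for $U^\dagger U$ as well. $\square$

\medskip
The converse takes three lemmas. In them, ``$U$ satisfies (J)'' means that the first equality of Eq.~\eqref{DS} holds for $U$ with $E^i=E^f=E$. The first lemma shows that (J) forces the control algebra to be essentially closed under the adjoint.

\medskip\noindent\emph{\textbf{Lemma 3:} Let $E$ be nondegenerate, and let every $U\in G$ satisfy (J). Let $\fg'$ be the sum of $\fg$ and the real span of the sector projectors. Then $\fg'^\dagger=\fg'$.}

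\noindent\textbf{Proof:} Work in the eigenbasis of $E$. By (J) and normalization, the conditional probabilities $T_{mn}/s_n$ have unit row and column sums. For $U=e^{tX}$ with $X\in\fg$, the off-diagonal ones are $t^2|X_{mn}|^2+O(t^3)$. Hence
\begin{equation}\label{bal}
\sum_n|X_{mn}|^2=\sum_n|X_{nm}|^2\quad\text{for all }m .
\end{equation}

Let $\mathfrak d$ be the set of diagonal matrices in $\fg$. Take $B\in\mathfrak d$, put $\delta_m=\operatorname{Re}B_{mm}$, and consider
\begin{equation}
f(t)=\sum_{m,n}|X_{mn}|^2e^{2t(\delta_m-\delta_n)} .
\end{equation}
Equation~\eqref{bal} for $e^{tB}Xe^{-tB}\in\fg$ gives $f'(t)=0$. Then $f''(0)=0$ gives $\delta_m=\delta_n$ whenever $X_{mn}\ne0$. So the Hermitian part of $B$ is constant on each sector, and $B^\dagger\in\fg'$.

For $m$ and $n$ in one sector we may now write $B_{mm}-B_{nn}=i\theta_{mn}(B)$, with $\theta_{mn}$ a real linear function on $\mathfrak d$. Since $iE\in\mathfrak d$, we have $\theta_{mn}\ne0$ for $m\ne n$. Decompose $\fg$ under the commuting maps $[B,\cdot\,]$. It is spanned by $\mathfrak d$ and by elements $X=X_++X_-$, where $X_\pm$ is supported on the entries with $\theta_{mn}=\pm\theta$, for a single nonzero $\theta$. It suffices to show that each such $X$ is Hermitian or anti-Hermitian.

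Commuting $X$ with $iE$ shows that $i(X_+-X_-)\in\fg$. Commuting this with $X$ shows that $C=i[X_+,X_-]\in\fg$.

Since $E$ is nondegenerate, the levels split into disjoint maximal ladders $n_0,\dots,n_\ell$ with $\theta_{n_jn_{j-1}}=\theta$. On a ladder put
\begin{equation}
a_j=X_{n_jn_{j-1}},\qquad b_j=X_{n_{j-1}n_j},\qquad \pi_j=a_jb_j ,
\end{equation}
and let these vanish for $j=0$ and $j=\ell+1$. Equation~\eqref{bal} says that $|a_j|^2-|b_j|^2$ is independent of $j$, so $|a_j|=|b_j|$.

The matrix $C$ is diagonal, with entry $i(\pi_j-\pi_{j+1})$ at $n_j$. Thus $C\in\mathfrak d$, and
\begin{equation}
2\pi_j-\pi_{j-1}-\pi_{j+1}=\theta(C),\qquad 1\le j\le\ell .
\end{equation}
The unique solution is $\pi_j=\theta(C)\,j(\ell+1-j)/2$. The real number $\theta(C)$ is the same for all ladders. If it is zero, then $X=0$. Otherwise $b_j=\operatorname{sgn}\theta(C)\,\bar a_j$ on every ladder, and $X^\dagger=\pm X$. $\square$

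\medskip
The next lemma turns (J) into an identity for the character of $\fg$.

\medskip\noindent\emph{\textbf{Lemma 4:} Let $\fg^\dagger=\fg$, let $E$ be resolving, and let every $U\in G$ satisfy (J). Then, on each sector, of dimension $M$,}
\begin{equation}\label{char}
\Tr(e^Ke^Y)=\frac{\Tr e^K\,\Tr e^Y}{M},\qquad K\in\fk,\ Y\in\fp .
\end{equation}
\textbf{Proof:} If $U\in G$, then $U^\dagger\in G$, and (J) for $U^\dagger$ is the second equality of Eq.~\eqref{DS}. By the proof of Theorem~1, $T_{mn}(s_n-\tilde s_m)$ vanishes identically on $G$.

All these functions are real analytic, and $G$ is connected. If $\Pi_mH\Pi_n\ne0$ for some $H\in\mathcal C$, then neither $T_{mn}$ nor $T_{mm}$ vanishes identically. Hence $s_n=\tilde s_m=s_m$ on all of $G$. So $s_n$ is constant on each sector.

Taking $U=e^{Y/2}$, we find that on a sector
\begin{equation}
\Tr[f(E)e^Y]=\Tr f(E)\,\Tr e^Y/M
\end{equation}
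for every function $f$. As $E$ is resolving, Eq.~\eqref{char} holds for $K$ in a maximal abelian subalgebra of $\fk$. Every element of $\fk$ is conjugate into that subalgebra under the group generated by $e^{\fk}$, and this conjugation preserves $\fp$. $\square$

\medskip
We now solve Eq.~\eqref{char}.

\medskip\noindent\emph{\textbf{Lemma 5:} Let $\fg=\fg^\dagger$ be a real Lie algebra of operators on a space $\mathcal V$ of dimension $M$, and suppose that Eq.~\eqref{char} holds. Then every noncompact simple ideal of $\fg$ is some $\so(\nu,1)$. The space $\mathcal V$ factorizes as in Eq.~\eqref{tensor}, and every $H\in i\fg$ has the form \eqref{form}.}

\noindent\textbf{Proof:} Write $\chi(\xi)=\Tr e^\xi$, extended analytically to the complexification of $\fg$.

\emph{Step 1: root strings are binomial.} Choose $\fa$ as in (F2). For $\mu\in\fa^*$, let $\Lambda_\mu$ project on the joint eigenspace of $\fa$ with weight $\mu$, and let $M_\mu\ge0$ be its rank. The functions $e^{\mu(Y)}$ are linearly independent, so Eq.~\eqref{char} gives
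\begin{equation}
\Tr(e^K\Lambda_\mu)=M_\mu\Tr e^K/M .
\end{equation}
Fix a restricted root $\alpha$, with $R$ and $h$ as in (F2). Put $K=t(R-R^\dagger)$ and compare the terms of order $t^2$. The operators $R^2$ and $R^{\dagger2}$ shift weights and drop out, leaving
\begin{equation}
\Tr[(RR^\dagger+R^\dagger R)\Lambda_\mu]=rM_\mu,
\end{equation}
where $r=2\Tr(RR^\dagger)/M>0$. Also $\Tr[(RR^\dagger-R^\dagger R)\Lambda_\mu]=\mu(h)M_\mu$.

Since $R\Lambda_\mu=\Lambda_{\mu+\alpha}R$, we have $\Tr(R^\dagger R\Lambda_\mu)=\Tr(RR^\dagger\Lambda_{\mu+\alpha})$. Combining the three identities,
\begin{equation}\label{rec}
[r-\mu(h)]M_\mu=[r+\mu(h)+2]M_{\mu+\alpha}.
\end{equation}
If $\mu_0$ is the highest weight in a coset of $\mathbb Z\alpha$, this gives $\mu_0(h)=r$. So $r$ is a positive integer. Iterating Eq.~\eqref{rec} gives $M_{\mu_0-j\alpha}=\binom rjM_{\mu_0}$. Summing over the cosets,
\begin{gather}
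\chi(Y)=\cosh^{r}\!\big[\alpha(Y)/2\big]\,F_\alpha(Y),\label{cosh}\\
F_\alpha(Y)=2^r\sum_{\mu_0}M_{\mu_0}e^{(\mu_0-r\alpha/2)(Y)} .\nonumber
\end{gather}
The function $F_\alpha$ is entire, is positive on $\fa$, and is invariant under $Y\to Y+th$ for all complex $t$.

\emph{Step 2: only Lorentz algebras occur.} Let $\alpha'$ be a restricted root with $\alpha'(h)\ne0$. Take $Y\in\fa$ with $\alpha(Y)=0$, and put
\begin{equation}
t=\frac{i\pi-\alpha'(Y)}{\alpha'(h)} .
\end{equation}
Equation~\eqref{cosh} for $\alpha'$ gives $\chi(Y+th)=0$. The same equation for $\alpha$ gives $\chi(Y+th)=F_\alpha(Y)\cosh^rt$. Hence $t\in i\pi(\mathbb Z+\frac12)$.

The real part of this condition gives $\alpha'(Y)=0$, so $\alpha'$ is proportional to $\alpha$. The imaginary part shows that $2/\alpha'(h)$ is an odd integer. Since $\alpha'(h)$ is an integer, it equals $\pm2$, and $\alpha'=\pm\alpha$.

Any two restricted roots are therefore equal, opposite or orthogonal. By (F1) and (F3),
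\begin{equation}
\fg=\mathfrak u\oplus\mathfrak z\oplus\bigoplus_j\so(\nu_j,1),
\end{equation}
where $\mathfrak u\subset\fk$ and $\mathfrak z$ is the Hermitian part of the center.

\emph{Step 3: the character is a product of spinor characters.} Realize $\so(\nu_j,1)$ abstractly as in Eq.~\eqref{cell}, with $l_j=\lceil\nu_j/2\rceil$ and with matching Cartan decomposition. A Cartan subalgebra of its complexification is spanned by
\begin{equation}
\sigma_{j1}=\gamma_1,\qquad\sigma_{jk}=i\gamma_{2k-2}\gamma_{2k-1}\quad(2\le k\le l_j).
\end{equation}
Take $\fa$ to be spanned by $\mathfrak z$ and the $\sigma_{j1}$. Then $\sigma_{j1}$ is the element $h$ of the $j$th restricted root. Let $r_j$ be the corresponding integer from Step~1. Consider
\begin{equation}
\xi=K_0+Y_0+\sum_{j,k}x_{jk}\sigma_{jk},
\end{equation}
with $K_0$ in a maximal abelian subalgebra of $\mathfrak u$ and $Y_0\in\mathfrak z$.

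If the $x_{j1}$ are real and the other $x_{jk}$ are imaginary, $\xi$ is a sum of commuting elements of $\fa$ and $\fk$. Equations~\eqref{char} and \eqref{cosh} then show that $\chi(\xi)/\cosh^{r_j}x_{j1}$ does not depend on $x_{j1}$. By analyticity this holds for all complex values of the coordinates.

The Weyl group of $\so(\nu_j+1,\mathbb C)$ contains all permutations of $x_{j1},\dots,x_{jl_j}$. By (F4) the same statement therefore holds for each $x_{jk}$. Using Eq.~\eqref{char} once more for $K_0$ and $Y_0$, we obtain
\begin{equation}\label{full}
\chi(\xi)=\frac{\chi(K_0)\chi(Y_0)}{M}\prod_{j,k}\cosh^{r_j}x_{jk}.
\end{equation}

\emph{Step 4: the representation factorizes.} On a cell with $l_j$ modes the $\sigma_{jk}$ are commuting involutions, and every nonempty product of distinct ones is traceless. The character of the cell is therefore $\prod_k2\cosh x_{jk}$.

Let $\mathcal V_0\subset\mathcal V$ be the joint eigenspace on which every $\sigma_{jk}$ takes its largest value $r_j$. It is invariant under $\mathfrak u\oplus\mathfrak z$. By Eq.~\eqref{full}, $\mathcal V$ has the same character as the tensor product of $\mathcal V_0$ with $r_j$ copies of the $j$th cell, for every $j$.

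The character of $\mathcal V_0$ is proportional to $\chi(K_0)\chi(Y_0)$. Hence the multiplicities in $\mathcal V_0$, indexed by an irreducible representation of $\mathfrak u$ and a weight of $\mathfrak z$, form a matrix of rank one. A nonnegative integer matrix of rank one is the outer product of two nonnegative integer vectors. So $\mathcal V_0\cong\mathcal V_u\otimes\mathcal V_z$, where $\mathfrak u$ acts by anti-Hermitian operators on the first factor and $\mathfrak z$ by commuting Hermitian operators on the second.

Both representations of $\fg$ are closed under $\dagger$ and hence completely reducible. By (F4) there is an invertible intertwiner $I$ between them. Both represent $\fk$ by anti-Hermitian and $\fp$ by Hermitian operators, so $I^\dagger I$ commutes with $\fg$. Then $I(I^\dagger I)^{-1/2}$ is a unitary intertwiner. Counting each copy as a separate cell gives Eqs.~\eqref{tensor} and \eqref{form}. $\square$

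\medskip
These lemmas yield the classification.

\medskip\noindent\emph{\textbf{Theorem 2:} Let $\mathcal C$ be any set of Hamiltonians containing the Hermitian operator $E$. Assume either that $E$ is nondegenerate, or that $\fg^\dagger=\fg$ and $E$ is resolving. Then the following are equivalent.}

\emph{(i) The Jarzynski equality $\langle e^{-\beta W}\rangle=1$ holds for all $\beta>0$ and all $\mathcal C$-protocols, with $E^i=E^f=E$.}

\emph{(ii) The universal work relation \eqref{UWR} holds for all $\beta>0$, all sources, all protocols with $H(t)\in i\fg$, and all Hermitian endpoints $E^i,E^f\in i\fg$, provided that neither endpoint has an eigenvalue shared by two sectors.}

\emph{(iii) The system has Lorentz form.}

\noindent\textbf{Proof:} Assume (iii). Each spectral projector of an endpoint in (ii) lies in one sector and satisfies the hypothesis of Lemma~2. So all $s_n$ and $\tilde s_m$ in a sector are equal, while $T_{mn}=0$ between different sectors. Theorem~1 gives (ii). Statement (i) is the case $S=0$, $E^i=E^f=E$ of (ii).

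Assume (i). For a fixed sequence of Hamiltonians from $\mathcal C$, condition (J) is an equality between real analytic functions of the durations. It holds for positive durations and hence for all real ones. So every $U\in G$ satisfies (J).

If $E$ is nondegenerate, replace $\fg$ by the algebra $\fg'$ of Lemma~3. This only multiplies propagators by positive constants on each sector, which preserves (J) and the sectors. In either case we now have $\fg^\dagger=\fg$ with $E$ resolving. Lemma~4 gives Eq.~\eqref{char} on each sector. Lemma~5, applied to the restriction of $\fg$ to that sector, gives (iii). $\square$

\medskip
The condition $\fg^\dagger=\fg$ holds whenever gain and loss can be switched off, that is, whenever $\mathcal C$ contains the Hermitian part of each of its members. The proof uses only an open set of durations for each sequence. A system covered by the theorem and not of Lorentz form therefore violates the Jarzynski equality in arbitrarily short protocols.

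\subsection{Consequences}

\noindent\textbf{1. Two-level systems.} Let $N=2$ and $E=\omega\sigma^z$ with $\omega\ne0$, and suppose there is one sector. Up to complex multiples of the identity, Lorentz form leaves two possibilities. Either all available Hamiltonians are Hermitian, or all have the form
\begin{equation}
H=w\sigma^z+i(\kappa_1\sigma^x+\kappa_2\sigma^y)
\end{equation}
with real coefficients. Up to a change of basis, this contains the families of Refs.~\cite{Erdamar,Yang} at zero detuning. Theorem~2 shows that no other qubit obeys the equality for all protocols. The isolated detuned protocols found in Ref.~\cite{Erdamar} are consistent with this, since they require special durations.

\medskip\noindent\textbf{2. Odd dimensions and failure in the unbroken phase.} Cells have even dimension. If $E$ is nondegenerate and the equality holds for all protocols, then on every sector of odd dimension the dynamics is Hermitian up to uniform gain or loss.

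As an example, take spin one with $E=\omega J_z$ and the $\mathcal{PT}$-symmetric Hamiltonian $H=\omega J_z+i\kappa J_x$. Its spectrum is real for $|\kappa|<|\omega|$. The propagator is the symmetric square of the spin-$\frac12$ propagator. Put
\begin{equation}
c=1+\frac{2\kappa^2}{\omega^2-\kappa^2}\sin^2\frac{\tau\sqrt{\omega^2-\kappa^2}}2 .
\end{equation}
Then $s_{\pm1}=c^2$, $s_0=2c^2-1$, $T_{00}=c^2$ and $T_{0,\pm1}=(c^2-1)/2$. With $x=1-c^{-2}$, the sum $\sum_nT_{mn}/s_n$ equals $1+x^2/(1+x)$ for $m=0$. The sums for $m=\pm1$ are equal, and the three add up to $3$. Hence
\begin{equation}
\langle e^{-\beta W}\rangle=1-\frac{x^2}{1+x}\,\frac{\cosh\beta\omega-1}{2\cosh\beta\omega+1}.
\end{equation}
For $\kappa\neq0$ the equality fails at all but isolated times, although the symmetry is unbroken.

\medskip\noindent\textbf{3. Many-body systems in the broken phase.} Consider a chain of $L$ spins with an imaginary field at one end,
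\begin{align}
H(t)={}&-\sum_{j=1}^{L-1}\big(J_j\sigma^x_j\sigma^x_{j+1}+J'_j\sigma^y_j\sigma^y_{j+1}\big)\nonumber\\
&-\sum_{j=1}^LB_j\sigma^z_j+i\kappa\sigma^x_1 .\label{chain}
\end{align}
All coefficients are arbitrary real functions of time. The chain is $\mathcal{PT}$ symmetric, with $\mathcal P=\prod_j\sigma^z_j$ and $\mathcal T$ complex conjugation. Since
\begin{equation}
2^{-L}\Tr H^2=\sum_j(J_j^2+J_j'^2)+\sum_jB_j^2-\kappa^2,
\end{equation}
it has nonreal eigenvalues when $\kappa$ is large.

Under the Jordan--Wigner transformation $\sigma^x_1=\gamma_1$, and the other terms are quadratic. So the chain is a single cell. By Lemma~2 and Theorem~1, it obeys the universal work relation and the Crooks relation exactly, at every length and for every driving. Jensen's inequality then gives $\langle W\rangle\ge\Delta F$. The endpoints may be any Hermitian operators that commute with $\mathcal P$, including interacting ones.

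The position of the field matters. Set $J'_j=0$, let all other coefficients be freely adjustable, and move the field to a site $1<j<L$. Then $\fg^\dagger=\fg$, and $E=\sum_k2^k\sigma^z_k$ is available and nondegenerate. The controls generate the full matrix algebra, so there is one sector. Commutators give
\begin{align}
K&=i\sigma^x_j(\sigma^x_{j-1}+\sigma^x_{j+1})\in\fk,\\
Y&=\sigma^z_j(\sigma^x_{j-1}+\sigma^x_{j+1})\in\fp .
\end{align}
Here $-K^2=Y^2=2+2\sigma^x_{j-1}\sigma^x_{j+1}$, so $2^{-L}\Tr(K^2Y^2)=-8$. Equation~\eqref{char} would require the value $-4$. By Lemma~4, some protocol violates the Jarzynski equality.

\medskip\noindent\textbf{4. The order of exceptional points.} In a system of Lorentz form, no available Hamiltonian has a Jordan block larger than $1+\log_2N$.

To see this, note that the nilpotent part of $-iD_j$ lies in $\so(2l_j,1)$. By (F3) it is conjugate to an operator that raises the eigenvalue of $\gamma_1$ by $2$. As $\gamma_1$ has only the eigenvalues $\pm1$, this nilpotent part squares to zero. The term $H_u+i\Gamma$ is diagonalizable. So on a sector the nilpotent part of $H$ is a sum of $q$ commuting operators of square zero, and its $(q+1)$th power vanishes. Finally $2^q\le N$.

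The bound is attained by $H=\sum_{j=1}^q2^j(\sigma^z_j+i\sigma^x_j)$ with $E=\sum_j2^j\sigma^z_j$, for which $H^q\ne0=H^{q+1}$. Under the hypotheses of Theorem~2, a single available exceptional point of higher order thus forces a violation of the Jarzynski equality.

\medskip\noindent\textbf{5. Postselection of the whole ensemble.} One may instead normalize once for the whole thermal ensemble, as in Ref.~\cite{Cavina}. The joint distribution is then proportional to $e^{-\beta\epsilon_n}T_{mn}$, and the Jarzynski equality becomes
\begin{equation}
\Tr(\rho^f_\beta UU^\dagger)=\Tr(\rho^i_\beta U^\dagger U),
\end{equation}
where $\rho^{i}_\beta$ and $\rho^{f}_\beta$ are the Gibbs states of the endpoints.

Suppose this holds for all $\beta>0$, with $E^i=E$ and for both $E^f=E$ and $E^f=2E$. Let $\rho_\beta$ be the Gibbs state of $E$. The function $f(\beta)=\Tr(\rho_\beta UU^\dagger)$ then satisfies $f(\beta)=f(2\beta)$, so it is constant by continuity at $\beta=0$. It follows that all $\tilde s_m$, and then all $s_n$, equal $\Tr(U^\dagger U)/N$.

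If this holds for every $\mathcal C$-protocol, statement (i) of Theorem~2 follows, and under its hypotheses the system has Lorentz form. Conversely, on one sector of Lorentz form the two normalizations coincide, by Lemma~2. The same class of systems therefore appears in both conventions.

\section{Conclusions}

Under postselected non-Hermitian dynamics, the universal quantum work relation holds exactly when connected energy levels survive with equal probability. Requiring this for all protocols fixes the structure of the system. Each sector is a product of a Hermitian system, spinor representations of Lorentz algebras, and a spectator that carries no energy. These systems include arbitrarily long spin chains driven through the broken $\mathcal{PT}$ phase, and exclude simple systems with a real spectrum.

The classification is for finite dimension and requires the energy to be nondegenerate, or resolving in an algebra closed under the adjoint. Theorem~1 still applies to other degenerate energies, but we have not classified those systems.

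\end{document}
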